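\documentclass[notitlepage,nofootinbib,amssymb]{revtex4-1}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand*{\cA}{\mathcal{A}}
\newcommand*{\cB}{\mathcal{B}}
\newcommand*{\cC}{\mathcal{C}}
\newcommand*{\cD}{\mathcal{D}}
\newcommand*{\cE}{\mathcal{E}}
\newcommand*{\cF}{\mathcal{F}}
\newcommand*{\cG}{\mathcal{G}}
\newcommand*{\cH}{\mathcal{H}}
\newcommand*{\cJ}{\mathcal{J}}
\newcommand*{\cK}{\mathcal{K}}
\newcommand*{\cL}{\mathcal{L}}
\newcommand*{\cM}{\mathcal{M}}
\newcommand*{\cQ}{\mathcal{Q}}
\newcommand*{\cR}{\mathcal{R}}
\newcommand*{\cS}{\mathcal{S}}
\newcommand*{\cT}{\mathcal{T}}
\newcommand*{\cZ}{\mathcal{Z}}
\allowdisplaybreaks

\begin{document}

\title{Complete high energy stability conditions for dynamical, spherically symmetric backgrounds in (beyond) Horndeski theory and the speed of even-parity gravity waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
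We derive the dispersion relation of all three degrees of freedom, for any direction of propagation, over an arbitrary time-dependent, spherically symmetric solution of general Horndeski theory and of quadratic beyond Horndeski theory. It gives necessary and sufficient conditions for the absence of ghost and gradient instabilities. One of these conditions is seen neither in radial nor in angular propagation: whenever the graviton and the scalar mix, their ranges of radial velocities must overlap, or else oblique modes are unstable. In the beyond Horndeski theories that comply with GW170817, the mixing is proportional to $G_{4X}$ times the shear of the constant scalar field slices. Wherever this product is non-zero, only one polarization of a non-radial gravity wave is luminal, and a ghost-free background carries a superluminal mode. As an application, we show that a family of black holes with primary hair, previously found to be stable in the monopole and dipole sectors, violates the angular condition for one sign of the coupling and exhibits the oblique instability in part of the remaining parameter space.
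\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Horndeski theories~\cite{Horndeski,KYY} and their beyond Horndeski extensions~\cite{ZGB,GLPV} are a standard setting for models of the early Universe, dark energy and hairy compact objects (see Ref.~\cite{review} for a review). We consider the Lagrangian
\begin{equation}\label{eq:L}
\begin{aligned}
\cL={}&F-K\Box\pi+G_4R+G_{4X}\left[(\Box\pi)^2-\pi_{;\mu\nu}\pi^{;\mu\nu}\right]\\
&+G_5G^{\mu\nu}\pi_{;\mu\nu}-\tfrac16G_{5X}\left[(\Box\pi)^3-3\Box\pi\,\pi_{;\mu\nu}\pi^{;\mu\nu}+2\pi_{;\mu\nu}\pi^{;\mu\rho}\pi_{;\rho}{}^{\nu}\right]\\
&-2F_4\left(X\left[(\Box\pi)^2-\pi_{;\mu\nu}\pi^{;\mu\nu}\right]+\pi^{,\mu}\pi_{;\mu\nu}\pi^{,\nu}\Box\pi-\pi^{,\mu}\pi_{;\mu\lambda}\pi^{;\nu\lambda}\pi_{,\nu}\right),
\end{aligned}
\end{equation}
where $F,K,G_4,G_5,F_4$ depend on $\pi$ and $X=-\frac12\pi_{,\mu}\pi^{,\mu}$, and the subscripts $\pi,X$ denote partial derivatives. We assume that either $F_4=0$ or $G_{5X}=0$. Otherwise the theory is not degenerate and contains an extra degree of freedom (DOF)~\cite{LN,CHKT}. After GW170817~\cite{LIGO}, special attention has been paid to the subclass
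\begin{equation}\label{eq:GW}
G_5=0,\qquad F_4=\frac{G_{4X}}{2X},
\end{equation}
in which gravitational waves (GW) over a cosmological background travel at the speed of light~\cite{EZ17,CV}.

Mironov, Sharov and Volkova~\cite{MSV} studied perturbations of the general dynamical, spherically symmetric background
\begin{equation}\label{eq:metric}
ds^2=-A(t,r)\,dt^2+\frac{dr^2}{B(t,r)}+J^2(t,r)\left(d\theta^2+\sin^2\theta\,d\varphi^2\right),\qquad \pi=\pi(t,r).
\end{equation}
They found the stability conditions for the odd-parity DOF and showed that it is luminal in the subclass~\eqref{eq:GW}. For the two even-parity DOFs they established that one radial speed equals the odd-parity one, and they expected the angular speeds to differ from it. The even-parity sector has since been analysed in the cubic subclass, where the graviton is that of general relativity~\cite{MS}. Kiselev and Volkova~\cite{KV} treated the monopole in full Horndeski theory, which gives necessary conditions, and left the higher multipoles open. Angular conditions in the even-parity sector are known for static backgrounds~\cite{KT,MV,Boonserm}, following the radial analysis of Ref.~\cite{KMS}, and for stealth black holes with constant $X$~\cite{TM}.

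The closest general result is due to Reall~\cite{Reall}. He proved that the characteristic polynomial of any Horndeski theory is the product of a quadratic and a quartic factor, and that at weak coupling the quadratic cone lies between the sheets of the quartic one. Birefringence caused by graviton--scalar mixing in Horndeski theory was studied in Ref.~\cite{EZ20}.

In this paper we compute the quartic factor explicitly for the background~\eqref{eq:metric}, extend it to $F_4\neq0$, and determine when its roots are real without assuming weak coupling. The outcome is a necessary and sufficient set of stability conditions for high energy modes of both parities. It contains a condition on oblique modes, which holds automatically when the metric and the scalar field are static. We also find exactly when the luminality established in Ref.~\cite{MSV} extends to the second GW polarization.

In Sec.~\ref{sec:H} we reduce the quadratic action of Horndeski theory to the physical DOFs and derive the stability conditions. We include $F_4$ in Sec.~\ref{sec:coeff}, analyse the subclass~\eqref{eq:GW} in Sec.~\ref{sec:GW}, and apply the conditions to black holes in Sec.~\ref{sec:BH}. Sec.~\ref{sec:concl} contains a summary. Two calculations are given in the Appendices.

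\section{Perturbations over the time-dependent, spherically symmetric background in Horndeski theory}\label{sec:H}

In this section $F_4=0$. The even-parity constraints are hard to solve in Regge--Wheeler variables, so we take the high energy limit first and do so covariantly.

For symmetric tensors $T_i$ we write
\begin{equation}
[T_1\cdots T_n]=\delta^{\mu_1\dots\mu_n}_{\nu_1\dots\nu_n}(T_1)^{\nu_1}_{\mu_1}\cdots(T_n)^{\nu_n}_{\mu_n}.
\end{equation}
We also allow a factor $\cR$, which occupies two pairs of indices and stands for $\frac12R^{\nu_1\nu_2}{}_{\mu_1\mu_2}$. The factors commute, and the bracket extends linearly to polynomials, with $[1]=1$. We denote the tensors $\pi_{;\mu\nu}$ and $\pi_{,\mu}\pi_{,\nu}$ by $\Pi$ and $\Phi$. For example, $[\Pi]=\Box\pi$, $[\cR]=R$ and $[\cR\Pi]=-2G^{\mu\nu}\pi_{;\mu\nu}$. Two rules will be used repeatedly. A bracket vanishes if more than $d$ of its factors are supported on a $d$-dimensional subspace. If $e_i$ is the projector onto a unit direction $i$, then $[e_iT]$ is the bracket of $T$ restricted to the orthogonal complement of $i$.

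The Horndeski Lagrangian is $\cL=[\Lambda]$ with
\begin{equation}
\Lambda=F-K\Pi+G_4\cR+G_{4X}\Pi^2-\tfrac12G_5\cR\Pi-\tfrac16G_{5X}\Pi^3 .
\end{equation}
We show in Appendix~\ref{app:A} that the scalar field equation is $[E]=0$ (cf. Refs.~\cite{KYY,Papallo}), where
\begin{equation}\label{eq:E}
E=\Lambda_\pi+I\Pi+I_\pi\Phi+(2X+\Phi)U,\qquad I=\Lambda_X+\Lambda_{\pi\Pi},\qquad U_\Pi=I_X,\quad U_{\cR}=\tfrac12I_\Pi .
\end{equation}
The subscripts $\Pi$ and $\cR$ denote formal derivatives of polynomials. We need only
\begin{align}
P\equiv E_\Pi&=\Lambda_{\pi\Pi}+I+I_\Pi\Pi+I_{\pi\Pi}\Phi+(2X+\Phi)I_X,\label{eq:P}\\
Y\equiv E_{\cR}&=y_0+y_1\Pi+y_2\Phi+y_3\Phi\Pi+y_4\Pi^2+y_5\cR ,\label{eq:Y}
\end{align}
where
\begin{equation}\label{eq:y}
\begin{aligned}
y_0&=G_{4\pi}+2XG_{4\pi X}-XK_X,& y_1&=G_{4X}+2XG_{4XX}-G_{5\pi}-XG_{5\pi X},\\
y_2&=2G_{4\pi X}-\tfrac12K_X-\tfrac12G_{5\pi\pi},& y_3&=G_{4XX}-G_{5\pi X},\\
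y_4&=-\tfrac12\left(G_{5X}+XG_{5XX}\right),& y_5&=-\tfrac12XG_{5X}.
\end{aligned}
\end{equation}
We have omitted from $Y$ the terms $\Phi\Pi^2$ and $\Phi\cR$, which drop out below in four dimensions.

Consider perturbations $h_{\mu\nu}=\delta g_{\mu\nu}$ and $\chi=\delta\pi$ whose wave covector $\xi_\mu$ is much larger than the inverse scales of the background, and let $\Xi_{\mu\nu}=\xi_\mu\xi_\nu$. The terms with two derivatives in the linearized equations come from $\delta\Pi=-\chi\,\Xi$ and $\delta\cR=\Xi h$. We use two results of Ref.~\cite{Reall}, valid for any diffeomorphism invariant action with second order equations. The matrix of these terms is symmetric, and in four dimensions its metric--metric block is the quadratic form $[C\,\Xi h^2]$ for some symmetric tensor $C_{\mu\nu}$. Hence the quadratic Lagrangian for the amplitudes of high energy modes is
\begin{equation}\label{eq:L2}
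\cL^{(2)}=\tfrac18[C\,\Xi h^2]+\chi\,[Y\Xi h]-\tfrac12\chi^2[P\,\Xi].
\end{equation}

\subsection{Odd-parity and even-parity perturbations}\label{sec:red}

We work in the orthonormal frame of the metric~\eqref{eq:metric}. The label $\parallel$ refers to the $(t,r)$ plane, and $g_\perp=e_\theta+e_\varphi$. On the background
\begin{equation}
C=C_\parallel+\cH g_\perp,\qquad \Pi=\Pi_\parallel+u\,g_\perp,\qquad \cR=R_\parallel e_te_r+2\rho\,g_\perp+R_\perp e_\theta e_\varphi .
\end{equation}
Here $u=\nabla J\cdot\nabla\pi/J$, $\rho=-(\nabla\nabla J)_\parallel/J$, $R_\perp=2(1-(\nabla J)^2)/J^2$, and $R_\parallel$ is the scalar curvature of the $(t,r)$ metric. The polynomial $Y$ enters through $a=[Ye_\theta e_\varphi]$, $b=[Ye_te_r]$ and a tensor $\beta$ in the $(t,r)$ plane, defined by $[Ye_\theta T_\parallel]=[\beta T_\parallel]$ for all $T_\parallel$. Explicitly,
\begin{subequations}\label{eq:abbeta}
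\begin{align}
a&=y_0+y_1[\Pi_\parallel]-2Xy_2+y_3[\Phi\Pi_\parallel]+y_4[\Pi_\parallel^2]+y_5R_\parallel,\\
b&=y_0+2y_1u+2y_4u^2+y_5R_\perp,\\
\beta&=(y_0+y_1u)\,g_\parallel+(y_1+2y_4u)\,\Pi_\parallel+(y_2+y_3u)\,\Phi+2y_5\,\rho .
\end{align}
\end{subequations}
By spherical symmetry we may take $\xi=(-\omega,k,\kappa,0)$, where $\kappa^2$ corresponds to $\ell(\ell+1)/J^2$. The two parity sectors are then odd and even under $\varphi\to-\varphi$. A hat will mark tensors supported on the three directions $(t,r,\theta)$; in particular, $\hat C=C_\parallel+\cH e_\theta$ and $\hat\beta=\beta+b\,e_\theta$.

The odd-parity components are $h_{i\varphi}=\hat v_i$, and eq.~\eqref{eq:L2} gives $\cL^{(2)}_{odd}=-\frac14[\hat C\,\Xi\,(\hat v\otimes\hat v)]$. This is a three-dimensional Maxwell Lagrangian with the metric $\hat C$. It involves every independent component of $C$, so we can read off $C$ from the odd-parity action of Ref.~\cite{MSV}, with the overall normalization fixed by general relativity:
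\begin{equation}\label{eq:C}
C_{\mu\nu}=2\left(G_4-2XG_{4X}+XG_{5\pi}\right)g_{\mu\nu}-2\left(G_{4X}-G_{5\pi}\right)\pi_{,\mu}\pi_{,\nu}+2XG_{5X}\pi_{;\mu\nu}.
\end{equation}
The coefficients of Ref.~\cite{MSV} are the coordinate components $\cF=C^r_r$, $\cG=C^t_t$, $\cH=C^\theta_\theta$, $\cJ=-C_{tr}$, and $\cZ=\cF\cG+(B/A)\cJ^2=\frac12[C_\parallel^2]$. We assume $\cH\neq0$. The odd-parity dispersion relation is $\cT=0$, where
\begin{equation}\label{eq:T}
\cT=[C_\parallel\Xi_\parallel]+\frac{\cZ}{\cH}\kappa^2=-\cF\omega^2+2\sqrt{\frac BA}\,\cJ\omega k+\cG k^2+\frac{\cZ}{\cH}\kappa^2 .
\end{equation}

In the even-parity sector we write $h=\hat h+2\psi\,e_\varphi$, without fixing the gauge. The background is invariant under reflection of the $\theta$ direction. Therefore only the components of $\Xi\hat h$ of the types $e_te_r$ and $e_\theta T_\parallel$ contribute to $[Y\Xi\hat h]$, and the definitions of $b$ and $\beta$ give $[Y\Xi\hat h]=[\hat\beta\,\Xi\hat h]$. Likewise $[Y\Xi e_\varphi]=[\beta\Xi_\parallel]+a\kappa^2$. Hence
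\begin{equation}
\cL^{(2)}_{even}=\frac{\cH}{8}[\Xi\hat h^2]+\left[\left(\tfrac12\psi\hat C+\chi\hat\beta\right)\Xi\hat h\right]+2\psi\chi\left([\beta\Xi_\parallel]+a\kappa^2\right)-\tfrac12\chi^2[P\,\Xi].
\end{equation}
The shift $\hat f=\hat h+(2\psi\hat C+4\chi\hat\beta)/\cH$, which contains no derivatives, turns the first two terms into
\begin{equation}\label{eq:square}
\frac{\cH}{8}[\Xi\hat f^2]-\frac1{2\cH}\left[\Xi\,(\psi\hat C+2\chi\hat\beta)^2\right].
\end{equation}
The field $\hat f$ has decoupled, and its Lagrangian is that of linearized three-dimensional gravity. Its equation $\epsilon^{ikm}\epsilon^{jln}\xi_k\xi_l\hat f_{mn}=0$ says that $\hat f$ vanishes on the plane annihilated by $\xi$. Thus $\hat f_{ij}=\xi_{(i}\hat w_{j)}$ is a pure gauge for every $\xi\neq0$, real or complex. This removes all six non-dynamical variables at once.

To expand the second term in eq.~\eqref{eq:square} we use
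\begin{equation}
[\Xi\hat C^2]=2\cH\cT,\qquad [\Xi\hat C\hat\beta]=\cH[\beta\Xi_\parallel]+b[C_\parallel\Xi_\parallel]+[C_\parallel\beta]\kappa^2,\qquad [\Xi\hat\beta^2]=2b[\beta\Xi_\parallel]+[\beta^2]\kappa^2 .
\end{equation}
The terms $\psi\chi[\beta\Xi_\parallel]$ cancel, and the remaining mixed term is $-2\psi\chi\,(b\cT/\cH+\cM\kappa^2)$, where
\begin{equation}\label{eq:M}
\cM=\frac{[C_\parallel\beta]}{\cH}-a-\frac{b\cZ}{\cH^2}.
\end{equation}
In terms of $\Psi=\psi+b\chi/\cH$ we obtain the Lagrangian for the two physical DOFs,
\begin{equation}\label{eq:Leven}
\cL^{(2)}_{even}=-\cT\,\Psi^2-2\cM\kappa^2\,\Psi\chi-\cS\,\chi^2,
\end{equation}
with
\begin{equation}\label{eq:S}
\begin{aligned}
\cS&=\tfrac12[P\,\Xi]+\frac{4b}{\cH}[\beta\Xi_\parallel]+\frac{2}{\cH}\left([\beta^2]-b\cM\right)\kappa^2-\frac{b^2}{\cH^2}\cT\\
&\equiv-\cF_S\,\omega^2+2\cJ_S\,\omega k+\cG_S\,k^2+\cD_S\,\kappa^2 .
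\end{aligned}
\end{equation}
The even-parity dispersion relation is therefore
\begin{equation}\label{eq:disp}
\cT\,\cS=\cM^2\kappa^4 .
\end{equation}
The even-parity graviton $\Psi$ has the same kinetic operator as the odd-parity one. It mixes with the scalar only through angular gradients, with the single coefficient $\cM$.

At $\kappa=0$ the mixing disappears. The radial coefficients $4\cH^2J^4\cG_S$ and $-4\cH^2J^4\cF_S$ take the form of the monopole coefficients $\Lambda_1$ and $\Lambda_2$ of Ref.~\cite{KV}, whose $\Xi,\Gamma_1,\Gamma_2$ correspond to $2J^2b,\,4\beta^t_t,\,-4\beta^r_r$.

\subsection{Stability conditions for high energy modes}\label{sec:stab}

We call the background stable at a point if the kinetic terms are positive and all frequencies are real for all real $k$ and $\kappa$. We leave aside the borderline cases in which one of the inequalities below becomes an equality.

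By eq.~\eqref{eq:Leven}, the absence of ghosts requires
\begin{equation}\label{eq:ghost}
\cF>0,\qquad \cF_S>0 .
\end{equation}
At $\kappa=0$ the radial speeds $\omega/k$ of the graviton and of the scalar are
\begin{equation}\label{eq:cr}
c_T^\pm=\frac{\sqrt{B/A}\,\cJ\pm\sqrt{\cZ}}{\cF},\qquad c_S^\pm=\frac{\cJ_S\pm\sqrt{\cZ_S}}{\cF_S},\qquad \cZ_S=\cF_S\cG_S+\cJ_S^2 ,
\end{equation}
so radial stability amounts to
\begin{equation}\label{eq:radial}
\cZ>0,\qquad\cZ_S>0 .
\end{equation}
At $k=0$ the odd-parity mode has $\omega^2/\kappa^2=\gamma_T\equiv\cZ/(\cF\cH)$. With $\gamma_S=\cD_S/\cF_S$, the even-parity angular speeds are
\begin{equation}\label{eq:ctheta}
c^2_{\theta,\pm}=\frac{\gamma_T+\gamma_S}{2}\pm\sqrt{\frac{(\gamma_T-\gamma_S)^2}{4}+\frac{\cM^2}{\cF\cF_S}} .
\end{equation}
All three squared speeds are positive if and only if
\begin{equation}\label{eq:angular}
\cH>0,\qquad \Delta\equiv\cD_S-\frac{\cH\cM^2}{\cZ}>0 .
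\end{equation}
The first inequalities in eqs.~\eqref{eq:ghost}, \eqref{eq:radial} and \eqref{eq:angular} are the odd-parity conditions of Ref.~\cite{MSV}.

Assume now that all six inequalities hold and turn to oblique modes, $k\kappa\neq0$. Each of $\cT$ and $\cS$ has two real roots in $\omega$, which we call $\omega_T^\pm$ and $\omega_S^\pm$. For $\cM=0$ nothing more is needed. For $\cM\neq0$ there are two cases.

Suppose first that some velocity $v$ lies in both intervals $(c_T^-,c_T^+)$ and $(c_S^-,c_S^+)$. Consider the symmetric matrix
\begin{equation}\label{eq:matrix}
\begin{pmatrix}\cT&\cM\kappa^2\\ \cM\kappa^2&\cS\end{pmatrix}.
\end{equation}
At $\omega=vk$ it is the sum of $k^2$ times a positive diagonal matrix and $\kappa^2$ times a matrix that is positive definite by eq.~\eqref{eq:angular}. For $\omega\to\pm\infty$ it is negative definite. Each of its two eigenvalues therefore vanishes on both sides of $\omega=vk$, and if both vanish together the determinant has a double zero. So all four roots of eq.~\eqref{eq:disp} are real. The same positivity shows that the energy of the modes, measured in coordinates moving with velocity $v$, is positive definite.

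Suppose instead that the intervals are disjoint, say $c_T^+<c_S^-$ (the opposite ordering is treated in the same way). Fix $k>0$. As $\kappa$ grows from zero, $\omega_T^+$ increases from $c_T^+k$ to $+\infty$, while $\omega_S^-$ decreases from $c_S^-k$ to $-\infty$. They take a common value $\omega_*$ at some $\kappa_*>0$, where eq.~\eqref{eq:disp} reads
\begin{equation}
(\omega-\omega_*)^2(\omega-\omega_T^-)(\omega-\omega_S^+)=\frac{\cM^2\kappa_*^4}{\cF\cF_S}>0,\qquad \omega_T^-<\omega_*<\omega_S^+ .
\end{equation}
The left-hand side is non-positive between $\omega_T^-$ and $\omega_S^+$, and it is monotonic with non-zero slope on either side of this interval. There are thus exactly two real roots, both simple, and the other two form a complex pair. Since eq.~\eqref{eq:disp} is homogeneous, $\mathrm{Im}\,\omega$ grows linearly with $k$. This is a gradient instability, and it occurs however small $\cM$ is. Its mechanism is the familiar resonance between waves of positive and negative energy.

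Hence for $\cM\neq0$ the two intervals must overlap:
\begin{equation}\label{eq:oblique}
\left|\sqrt{\frac BA}\frac{\cJ}{\cF}-\frac{\cJ_S}{\cF_S}\right|<\frac{\sqrt{\cZ}}{\cF}+\frac{\sqrt{\cZ_S}}{\cF_S}.
\end{equation}
Overlap of causal cones was proposed in Ref.~\cite{BCEL} as the criterion for the existence of a bounded Hamiltonian. The argument above shows that in the presence of mixing its failure makes the linear equations themselves ill posed. When the metric and $\pi$ are static, $\cJ=\cJ_S=0$ and eq.~\eqref{eq:oblique} is automatic.

We conclude that \emph{the conditions \eqref{eq:ghost}, \eqref{eq:radial}, \eqref{eq:angular} and, if $\cM\neq0$, \eqref{eq:oblique} are necessary and sufficient for the stability of all high energy modes.}

Only eq.~\eqref{eq:ghost} depends on the choice of time in the $(t,r)$ plane: it says that $\cT$ and $\cS$ are negative on the covector $dt$. The quantities $\cZ,\cZ_S,\cH,\cM,\Delta$ are scalars, and eq.~\eqref{eq:oblique} says that $\cT$ and $\cS$ are both positive on some radial covector.

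\section{Perturbations in beyond Horndeski theory}\label{sec:bH}

We now allow $F_4\neq0$, so that $G_{5X}=0$. A term with $G_5(\pi)$ can be absorbed into $F$, $K$ and $G_4$ by integration by parts~\cite{KYY}, and we set $G_5=0$.

\subsection{Coefficients of the quadratic action}\label{sec:coeff}

Let $X\neq0$ and $\nu=\sqrt{2X}$. We use the unit normal $n^\mu=-\pi^{,\mu}/\nu$ to the slices $\pi=\mathrm{const}$ and the unit radial vector $s^\mu$ tangent to them.\footnote{For $X<0$ the same formulas hold with imaginary $\nu$, $n$ and $s$, still normalized by $-n^2=s^2=1$. The derivation does not use their reality, and $\cT$, $\cS$, $\cM$ remain real.} From now on a dot and a prime denote derivatives along $n$ and $s$, and $\xi_n=n^\mu\xi_\mu$, $\xi_s=s^\mu\xi_\mu$. The extrinsic curvature $\cK$ of the slices has the radial eigenvalue $H_r$ and the angular eigenvalue $H=\dot J/J$. Its shear is
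\begin{equation}
\sigma=H_r-H .
\end{equation}
We also define
\begin{equation}
\cH_0=2(G_4-2XG_{4X}),\qquad \cH=\cH_0+8X^2F_4,\qquad \cH_1=\cH+2X\cH_X,\qquad \mu=\nu\cH ,
\end{equation}
and assume $\cH\cH_0\neq0$. Up to a total derivative, the Lagrangian is~\cite{GLPV}
\begin{equation}\label{eq:ADM}
\cL=A_2+A_3[\cK]-\tfrac12\cH[\cK^2]+G_4R^{(3)},
\end{equation}
where the free functions $A_2(\pi,X)$ and $A_3(\pi,X)$ replace $F$ and $K$. It belongs to the Horndeski class exactly when $\cH=\cH_0$. The Hamiltonian constraint is
\begin{equation}\label{eq:E0}
\cE\equiv\nu^2\frac{\partial(\cL/\nu)}{\partial\nu}=2XF_X-F-2XK_\pi-2\nu y_0[\cK]-\tfrac12\cH_1[\cK^2]-\tfrac12\cH_0R^{(3)}=0 .
\end{equation}
Here, and in the definition of $\Sigma$ below, the derivative is taken at fixed $\pi$, $\cK/\nu$ and $R^{(3)}$. We introduce
\begin{equation}
\Sigma=X\frac{\partial\cE}{\partial X},\qquad \Theta=-\frac12\frac{\partial\cE}{\partial H_r}=\nu y_0+\cH_1H,\qquad \tilde\Theta=-\frac14\frac{\partial\cE}{\partial H}=\Theta+\tfrac12\cH_1\sigma ,
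\end{equation}
and $\vartheta=\Theta/(\cH\cH_0)$, $\tilde\vartheta=\tilde\Theta/(\cH\cH_0)$.

Appendix~\ref{app:B} shows that for $F_4=0$ the background equations bring eqs.~\eqref{eq:T}, \eqref{eq:M} and \eqref{eq:S} to the form
\begin{subequations}\label{eq:bH}
\begin{align}
\cT&=-\cH\xi_n^2+2G_4(\xi_s^2+\kappa^2),\qquad \cM=\nu\sigma\,\frac{(G_4\cH)_X}{\cH},\label{eq:bHM}\\
2X\cS&=-\cA\,\xi_n^2+2\cB\,\xi_n\xi_s+\cC\,\xi_s^2+2X\Big(\Delta+\frac{\cM^2}{2G_4}\Big)\kappa^2,\\
\cA&=\Sigma+\frac{\Theta(4\tilde\Theta-\Theta)}{\cH},\qquad \cB=\cH_0^2\Big(\vartheta'+2\frac{J'}{J}(\vartheta-\tilde\vartheta)\Big),\\
\cC&=-\cH_0^2\Big(\dot\vartheta-H_r\vartheta+2G_4\vartheta^2+\frac{(\mu J')'}{\cH\mu J}\Big),\\
2X\Delta&=-\cH_0^2\Big(\dot{\tilde\vartheta}+(H_r-2H)\tilde\vartheta+\frac{(2G_4\tilde\vartheta-\sigma/2)^2}{2G_4}-\frac{\cQ}{2\cH}\Big),\label{eq:bHD}
\end{align}
\end{subequations}
where
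\begin{equation}
\cQ=\frac{1-J'^2}{J^2}-\frac{J''}{J}-\frac{\mu}{J}\Big(\frac{J\mu'}{\mu^2}\Big)' .
\end{equation}

The factors of $\cH$ and $\cH_0$ have been placed so that these formulas hold for $F_4\neq0$ as well. To prove this we use the disformal transformation $\bar g_{\mu\nu}=g_{\mu\nu}+\Gamma(\pi,X)\pi_{,\mu}\pi_{,\nu}$, which relates the theory to a Horndeski one~\cite{GLPV,CHKT}. Let $z^2=1-2X\Gamma$, so that $\bar\nu=\nu/z$, and let $\zeta=\partial\ln\nu/\partial\ln\bar\nu=z^2/(1+2X^2\Gamma_X)$. The induced metric, $n/\nu$, $\cK/\nu$ and $\cL/\nu$ are invariant. Eqs.~\eqref{eq:ADM} and \eqref{eq:E0} then give $\bar\cE=\zeta\cE/z$ and
\begin{equation}
\bar G_4=\frac{G_4}{z},\qquad\bar\cH=z\cH,\qquad\bar\cH_0=\frac{\zeta}{z}\cH_0,\qquad(\bar\Theta,\bar{\tilde\Theta})=\zeta\,(\Theta,\tilde\Theta),\qquad\bar\Sigma=\frac{\zeta^2}{z}\Sigma ,
\end{equation}
where the last relation uses $\cE=0$. In particular $\vartheta$, $\tilde\vartheta$ and $\mu$ are invariant. Since $\nu\cM=\cH_0\big(2G_4(\tilde\vartheta-\vartheta)-\sigma/2\big)$, the expressions~\eqref{eq:bH} transform as
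\begin{equation}
\bar\cT=\cT/z,\qquad\bar\cM=\zeta\cM/z,\qquad\bar\cS=\zeta^2\cS/z .
\end{equation}
As $\sqrt{-\bar g}=z\sqrt{-g}$, the action~\eqref{eq:Leven} built from them is unchanged, apart from the rescaling $\chi\to\zeta\chi$.

Now choose $\Gamma_X=-4F_4/\cH$, with $\Gamma=0$ at the point considered. Then $1+2X^2\Gamma_X=\cH_0/\cH\neq0$, so the transformation is locally invertible and maps linearized solutions to linearized solutions one-to-one. Moreover $\bar\cH=\bar\cH_0$, so the barred theory is a Horndeski theory and Appendix~\ref{app:B} applies to it. This proves that \emph{the action~\eqref{eq:Leven} with the coefficients~\eqref{eq:bH}, and hence all results of Sec.~\ref{sec:stab}, hold in beyond Horndeski theory.} The coefficients have no poles at $\cH_0=0$.

Two limits provide checks. For a flat cosmological background, $\cM=0$ and $2X\Delta=\cC$, while $\cA$ and $\cC$ are $\Theta^2/\cH^2$ times the standard kinetic and gradient coefficients of the curvature perturbation~\cite{KYY,review}. For a static background, $\cF_S>0$ and $\Delta>0$ become the no-ghost and angular conditions of Ref.~\cite{MV}, eqs.~(25) and (44) there.

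\subsection{GW170817 constraint and the speed of even-parity gravity waves}\label{sec:GW}

In the subclass~\eqref{eq:GW} one has $\cH=2G_4$, and eq.~\eqref{eq:bHM} gives
\begin{equation}
\cT=2G_4\left(-\omega^2+k^2+\kappa^2\right),\qquad \cM=2\nu\sigma\,G_{4X}.
\end{equation}
The odd-parity mode is luminal, and so is one even-parity mode at $\kappa=0$, in agreement with Ref.~\cite{MSV}. If $\sigma G_{4X}=0$, the mode $\Psi$ is luminal in every direction.

If $\sigma G_{4X}\neq0$ and $\kappa\neq0$, the determinant of the matrix~\eqref{eq:matrix} on the light cone is $-\cM^2\kappa^4<0$, so neither even-parity mode is luminal. On a ghost-free background the determinant tends to $+\infty$ as $\omega\to\infty$, and it therefore has a root with $\omega>\sqrt{k^2+\kappa^2}$.

Thus \emph{both GW polarizations are luminal in all directions if and only if $\sigma G_{4X}=0$. At every other point of a ghost-free background, one even-parity mode is superluminal in every non-radial direction.} For weak mixing and $\gamma_S\neq1$, eq.~\eqref{eq:ctheta} gives the angular speed of the mostly gravitational mode as
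\begin{equation}
c_\theta^2\simeq1+\frac{4X\sigma^2G_{4X}^2}{G_4\cF_S(1-\gamma_S)} .
\end{equation}
The effect is quadratic in the shear, which explains why it is absent over isotropic cosmologies.

Stable backgrounds with $\sigma G_{4X}\neq0$ do exist. A Kantowski--Sachs solution of general relativity with a rolling massless scalar generically has $\sigma\neq0$, and it obeys all our inequalities strictly. The background equations are ordinary differential equations in this case, so both properties persist on a finite time interval when a small $G_{4X}$ is switched on. For static configurations $\nu\sigma=-B\,\partial_r\pi\,\partial_r\ln(\sqrt A/J)$, which vanishes for $\partial_r\pi\neq0$ only on photon spheres.

Luminality for arbitrary shear leaves only $G_4=G_4(\pi)$ and $F_4=0$. The same subclass is selected in cosmology by a different requirement, the absence of graviton decay~\cite{CLTV}.

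\subsection{Black holes with time-dependent hair}\label{sec:BH}

As an application we take the black holes with primary hair of Refs.~\cite{BCKLN,hair2}. Their monopole and dipole perturbations are stable for suitable boundary conditions~\cite{CILN,Iteanu}, while the even-parity modes with $\ell\geq2$ were left open there. In our conventions, with the length scale of the theory set to one, $K=G_5=0$ and
\begin{equation}
F=-\alpha X^p,\qquad G_4=\tfrac12(1-\alpha X^p),\qquad F_4=-\tfrac18\alpha(2p-1)X^{p-2}.
\end{equation}
Hence $\cH=\cH_1=1$ and $\cH_0=1+\alpha(2p-1)X^p$. We take $p>3/2$, for which the mass is finite. The solution has $J=r$, $\partial_t\pi=q=\mathrm{const}\neq0$, and
\begin{equation}
X=\frac{q^2}{2N^2},\qquad N^2=1+r^2,\qquad A=B=1-\frac{2m}{r}-\frac2r\int_0^r(\cH_0-1)\,r^2dr .
\end{equation}

On functions of $r$ the dot and the prime act as $V\partial_r$ and $N\partial_r$, where $V^2=N^2-A$. Therefore $\Theta=H=V/r$, $\sigma=r\partial_rH$ and $\tilde\Theta=H+\sigma/2$. Since $\mu\propto1/N$, both $(\mu J')'$ and $\cQ$ vanish. The slices have $R^{(3)}=-6$, and the constraint~\eqref{eq:E0} is $3H^2+2H\sigma=1+2\cH_0$.

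Let $\epsilon=2G_4-\cH_0=-2p\alpha X^p$, so that $r\partial_r\cH_0=(2p-1)\epsilon r^2/N^2$. We substitute into eqs.~\eqref{eq:bH} and eliminate $\partial_r\sigma$ with the radial derivative of the constraint. This gives $\nu\cM=\epsilon\sigma/2$ and
\begin{align}
2X\cS\big|_{\kappa=0}&=\epsilon\Big((2p-1)\big(\xi_n-\tfrac VN\xi_s\big)^2-H^2\xi_s^2\Big),\label{eq:BHS}\\
2X\Delta&=\epsilon\Big((2p-1)\frac{r^2}{N^2}\big(H\tilde\Theta-\tfrac12\cH_0\big)-\tilde\Theta^2+\frac{\cH_0\sigma^2}{8G_4}\Big).\label{eq:BHD}
\end{align}
With $t_*=\pi/q$ as time, eq.~\eqref{eq:BHS} gives the radial speed $dr/dt_*=\pm N^2H/\sqrt{2p-1}$. This is precisely the speed found from the monopole and dipole master equations in Refs.~\cite{CILN,Iteanu}.

At large $r$ one has $H^2\to1$, $\sigma\to0$ and $\cH_0\to1$, so that
\begin{equation}
2X\Delta/\epsilon\to p-\tfrac32 .
\end{equation}
For $\alpha>0$ this means $\Delta<0$. Hence \emph{every solution with $\alpha>0$ has a ghost or a gradient instability at large $r$, for any mass, any $q\neq0$ and any choice of time.} This includes all regular black holes of the family, since a horizon at $m=0$ requires $\alpha>0$. With respect to $t_*$ there is no ghost, and $c^2_{\theta,-}\to-(2p-3)/(4p-2)$.

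For $\alpha<0$ the angular condition holds at large $r$. These solutions show, however, that eq.~\eqref{eq:oblique} does not follow from the other conditions. We use the static time $t$, for which $\xi_n-V\xi_s/N=-\sqrt A\,\omega/N$ and $\xi_s=(Nk-V\omega)/\sqrt A$. Eq.~\eqref{eq:BHS} gives $\cZ_S>0$ and
\begin{equation}
2X\cF_S=\frac{\epsilon}{A}\Big(H^2V^2-(2p-1)\frac{A^2}{N^2}\Big),\qquad \frac1{c_S^\pm}=\frac VN\mp\frac{\sqrt{2p-1}\,A}{N^2|H|}.
\end{equation}
In the limit of weak hair, $|\alpha|q^{2p}\to0$, one has $c_T^\pm\to\pm1$, $H^2\to1+2m/r^3$ and
\begin{equation}
\frac{2X\Delta}{\epsilon}\to\frac{(2p-1)r^2}{2N^2}\Big(1+\frac m{r^3}\Big)-1+\frac m{r^3}.
\end{equation}
Fix $r/2m>1$ and take $m\ll1$. Then $m/r^3$ and $|H|$ are large, so $\cF_S>0$ and $\Delta>0$, and the conditions~\eqref{eq:ghost}, \eqref{eq:radial} and \eqref{eq:angular} all hold. But both scalar speeds approach $N/V$, whose modulus tends to $\sqrt{r/2m}>1$, while $\cM\neq0$. Thus sufficiently small black holes with sufficiently weak hair have a region outside the horizon that passes every radial and angular test and is unstable to oblique modes.

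\section{Discussion and conclusions}\label{sec:concl}

We have reduced the high energy even-parity perturbations of the background~\eqref{eq:metric} to the two-field Lagrangian~\eqref{eq:Leven}. Its coefficients are given by eqs.~\eqref{eq:T}, \eqref{eq:M} and \eqref{eq:S} in general Horndeski theory, and by eqs.~\eqref{eq:bH} in beyond Horndeski theory. Apart from borderline cases, the high energy modes of both parities are stable if and only if
\begin{align*}
\text{No ghosts:}\quad&\cF>0,\quad\cF_S>0,\\
\text{No radial gradient instabilities:}\quad&\cZ>0,\quad\cZ_S>0,\\
\text{No angular gradient instabilities:}\quad&\cH>0,\quad\Delta>0,\\
\text{No oblique gradient instabilities:}\quad&\cM=0\quad\text{or}\quad\max(c_T^-,c_S^-)<\min(c_T^+,c_S^+).
\end{align*}
The conditions on $\cF,\cZ,\cH$ are those of Ref.~\cite{MSV}, and in Horndeski theory the conditions on $\cF_S,\cZ_S$ correspond to the monopole ones of Ref.~\cite{KV}. The remaining two complete the set, and Sec.~\ref{sec:BH} shows that each of them excludes known exact solutions. All the conditions are local, so they can be monitored during a spherically symmetric collapse.

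We have also found that the constraint~\eqref{eq:GW} makes only one GW polarization luminal over a general spherically symmetric background. The other is luminal in all directions exactly where $\sigma G_{4X}=0$.

Our analysis does not address tachyonic instabilities, mixing with matter, or the non-degenerate theories with $G_{5X}F_4\neq0$. For $F_4\neq0$ the derivation assumes $X\neq0$ and $\cH_0\neq0$. We have treated eq.~\eqref{eq:L} as a classical field theory. If it is an effective theory, the instabilities and superluminality found here matter only to the extent that they develop below its cutoff.

\appendix

\section{The scalar field equation}\label{app:A}

We use the standard representation of antisymmetrized products by Grassmann variables (see e.g. Ref.~\cite{CKRS}). Let $\eta^\mu,\bar\eta^\mu$ all anticommute, and write $T=T_{\mu\nu}\eta^\mu\bar\eta^\nu$ and $\cR=\frac12R_{\mu\nu\alpha\beta}\eta^\mu\bar\eta^\alpha\eta^\nu\bar\eta^\beta$. The bracket is the Wick contraction with $[\eta^\mu\bar\eta^\nu]=g^{\mu\nu}$. Define $D=\eta^\mu\nabla_\mu$, $\iota=\pi^{,\mu}\partial/\partial\eta^\mu$, $\mathsf p=D\pi$, and their barred analogues. Then
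\begin{equation}
\Phi=\mathsf p\bar{\mathsf p},\qquad\bar D\mathsf p=-\Pi,\qquad\iota\mathsf p=-2X,\qquad[\mathsf p\,O]=[\bar\iota O],\qquad[\bar{\mathsf p}\,O]=-[\iota O]
\end{equation}
for any $O$, while $[DO]$ and $[\bar DO]$ are total derivatives. The definition of $X$ and the Ricci and Bianchi identities give
\begin{equation}
DX=\bar\iota\Pi,\qquad D\Pi=\tfrac12\bar\iota\cR,\qquad\bar DX=-\iota\Pi,\qquad\bar D\Pi=-\tfrac12\iota\cR,\qquad D\cR=\bar D\cR=0 .
\end{equation}

The Horndeski polynomial obeys $\Lambda_{\Pi\Pi}=2\Lambda_{X\cR}$, so that $D\Lambda_\Pi=\Lambda_{\pi\Pi}\mathsf p+\bar\iota\Lambda_X$. Under $\delta\pi=\chi$ we have $\delta X=-\bar\iota\bar D\chi$ and $\delta\Pi=D\bar D\chi$. Up to total derivatives,
\begin{equation}
\begin{aligned}
\delta[\Lambda]&=\chi[\Lambda_\pi]-[\Lambda_X\,\bar\iota\bar D\chi]-[(D\Lambda_\Pi)\bar D\chi]
=\chi[\Lambda_\pi]-[\Lambda_{\pi\Pi}\,\mathsf p\bar D\chi]-[\bar\iota(\Lambda_X\bar D\chi)]\\
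&=\chi[\Lambda_\pi]-[I\,\mathsf p\bar D\chi]=\chi\,[\Lambda_\pi+I\Pi+\mathsf p\bar DI].
\end{aligned}
\end{equation}
The polynomial $I$ also obeys $I_{\Pi\Pi}=2I_{X\cR}$. This is the integrability condition for $U$ in eq.~\eqref{eq:E}, and it gives $\bar DI=I_\pi\bar{\mathsf p}-\iota U$. Finally, $-[\mathsf p\,\iota U]=[\iota(\mathsf pU)]+2X[U]=[(\Phi+2X)U]$, which proves eq.~\eqref{eq:E}.

\section{Coefficients in terms of the constant $\pi$ slices}\label{app:B}

Here $G_5=F_4=0$, so that $\cH=\cH_0$, and eqs.~\eqref{eq:y} imply
\begin{equation}
y_1=-\tfrac12\cH_X,\qquad y_0-2Xy_2=\tfrac12\cH_\pi,\qquad y_1-2Xy_3=G_{4X},\qquad 4XG_{4X}=2G_4-\cH .
\end{equation}
In the frame $(n,s)$ one has $\Phi=-2Xe_n$, $\Pi^n_n=-\dot\nu$, $\Pi_{ns}=\nu'$, $\Pi^s_s=-\nu H_r$ and $u=-\nu H$. The tensor $C$ is diagonal, with $C^n_n=2G_4$ and $C^s_s=\cH$, which gives $\cT$. Eqs.~\eqref{eq:abbeta} become
\begin{equation}\label{eq:Bbeta}
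\begin{gathered}
\nu b=\Theta-\cH H,\qquad\nu\beta^s_s=\tilde\Theta-\tfrac12\cH(H+H_r),\qquad\nu\beta_{ns}=-\tfrac12\cH',\\
\nu\beta^n_n=\tfrac12\dot\cH+\tfrac12(\cH-2G_4)H,\qquad a=\beta^n_n-\nu\sigma G_{4X}.
\end{gathered}
\end{equation}
Since $\beta^s_s-b=\frac12\nu\sigma\cH_X$, eq.~\eqref{eq:M} gives $\cM=2G_4(\beta^s_s-b)/\cH+\beta^n_n-a=\nu\sigma(G_4\cH)_X/\cH$.

To evaluate $[P\,\Xi]$ we need the metric equations~\cite{KYY}. In our notation the variation of the Lagrangian is $[Wh]$, with
\begin{equation}
W=\tfrac12F-XF_X+XK_\pi-\left(\tfrac12F_X-K_\pi+G_{4\pi\pi}\right)\Phi-(y_0+y_2\Phi)\Pi-\tfrac12(y_1+y_3\Phi)\Pi^2+\tfrac14(\cH-2G_{4X}\Phi)\cR .
\end{equation}
The terms with $\Pi$ and $\cR$ also follow from eq.~\eqref{eq:L2}. Comparison with eq.~\eqref{eq:P} shows that $P=-2W_X$ at fixed $\Phi,\Pi,\cR$.

\emph{Normal component.} By the Gauss equation, $\cE=-2[We_n]$. At fixed $\cK/\nu$, both the tangential part of $\Pi$ and $[\cK^2]$ are proportional to $X$. Therefore $\Sigma=X[Pe_n]-2\nu y_0[\cK]-(\cH_1-\frac12\cH)[\cK^2]$, that is,
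\begin{equation}\label{eq:Bn}
X[Pe_n]=\Sigma+2H_r\Theta+4H\tilde\Theta-\cH H(H+2H_r).
\end{equation}

\emph{Mixed component.} Let $P_{ns}$ be the coefficient of $2\xi_n\xi_s$ in $[P\,\Xi]$. We have $\rho_{ns}=\sigma J'/J-H'$, and the mixed metric equation is $\cH\rho_{ns}=b\nu'$. Differentiating $\Theta=\cH H+\nu b$ along $s$ then gives
\begin{equation}\label{eq:Bns}
XP_{ns}=2X(y_{0X}+2uy_{1X})\nu'+4Xy_1\rho_{ns}=\Theta'-2H\cH'-2\frac{J'}{J}(\tilde\Theta-\Theta).
\end{equation}

\emph{Tangential components.} Let $i$ be $s$ or $\theta$, let $j,l$ be the other two directions in the slice, and let $H_i,H_j,H_l$ be the corresponding eigenvalues of $\cK$. Put $\tau=H_j+H_l$ and $\Theta_i=\nu y_0+\frac12\cH_1\tau$, so that $\Theta_s=\Theta$ and $\Theta_\theta=\tilde\Theta$. We denote by $\nabla^2_{(i)}$ the trace of the intrinsic Hessian over $j,l$, and by $w_i$ the squared gradient of $\nu$ along $j,l$:
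\begin{equation}
\nabla_{(s)}^2\mu=2\frac{J'}{J}\mu',\qquad \nabla_{(\theta)}^2\mu=\mu''+\frac{J'}{J}\mu',\qquad w_s=0,\qquad w_\theta=\nu'^2 .
\end{equation}
With $r_i=[\cR e_ne_i]$, the components of $\Pi$ and the Gauss and Ricci equations give
\begin{equation}
\begin{gathered}
[\Pi e_i]=-\nu\tau-\dot\nu,\qquad[\Pi^2e_i]=2\left(\nu^2H_jH_l+\nu\dot\nu\tau+w_i\right),\\
[\cR e_n]=r_i+2R^{(3)}_{ii}+2H_i\tau,\qquad[\cR e_i]=r_i+2\left(\dot\tau+H_j^2+H_l^2-\nu\nabla_{(i)}^2\nu^{-1}\right).
\end{gathered}
\end{equation}
We add the vanishing combination $[We_n]-[We_i]$ to $X[Pe_i]$. Both $F$ and $r_i$ cancel, leaving
\begin{equation}
\begin{aligned}
X[Pe_i]={}&-(\nu y_0)^{\displaystyle\cdot}+\tau\left(\dot\cH-\tfrac12\dot\cH_1-\nu y_0\right)+H_i\Theta_i+8X^2G_{4XX}H_jH_l+\tfrac12\cH R^{(3)}_{ii}\\
&-\tfrac12w_i\,\partial_\nu^2\cH-\tfrac12\cH_1\left(\dot\tau+H_j^2+H_l^2-\nu\nabla_{(i)}^2\nu^{-1}\right).
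\end{aligned}
\end{equation}
Using $8X^2G_{4XX}=2\cH-2G_4-\cH_1$ and $\partial_\nu\mu=\cH_1$, we rewrite this as
\begin{equation}\label{eq:Bi}
X[Pe_i]=-\dot\Theta_i+(H_i-\tau)\Theta_i+\tau\dot\cH+2(\cH-G_4)H_jH_l+\tfrac12\cH R^{(3)}_{ii}-\frac{\nabla_{(i)}^2\mu}{2\nu}+\frac{2\cH_1-\cH}{\nu^2}\,w_i ,
\end{equation}
where $R^{(3)}_{ss}=-2J''/J$ and $R^{(3)}_{\theta\theta}=(1-J'^2)/J^2-J''/J$.

Finally, the components of eq.~\eqref{eq:S} are
\begin{equation}
\begin{gathered}
\cA=X[Pe_n]+\frac{\nu^2b\,(4\beta^s_s-b)}{\cH},\qquad\cB=XP_{ns}+\frac{4\nu^2b\,\beta_{ns}}{\cH},\qquad\cC=X[Pe_s]+\frac{4\nu^2b\,\beta^n_n}{\cH}-\frac{2G_4\nu^2b^2}{\cH^2},\\
2X\Delta=X[Pe_\theta]+\frac{4\nu^2}{\cH}\left(\beta^n_n\beta^s_s+\beta_{ns}^2\right)-\frac{\nu^2}{2G_4}\Big(\cM+\frac{2G_4b}{\cH}\Big)^2 ,
\end{gathered}
\end{equation}
with $\nu(\cM+2G_4b/\cH)=2G_4\tilde\Theta/\cH-\frac12\cH\sigma-2G_4H$. We substitute eqs.~\eqref{eq:Bbeta}, \eqref{eq:Bn}, \eqref{eq:Bns} and \eqref{eq:Bi}. The terms with $\dot\cH$ and $\cH'$ complete the derivatives of $\Theta/\cH^2$ and $\tilde\Theta/\cH^2$, and in the last line $(2\cH_1-\cH)\nu'^2/\nu^2+\cH'^2/\cH=\cH\mu'^2/\mu^2$. The result is eqs.~\eqref{eq:bH}.

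\end{document}
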